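# Two damped equations for the density: a short proof of global existence for the Navier–Stokes–Poisson system with no-slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wu and Zhong proved global existence of small $H^3$ solutions of the undamped compressible Navier–Stokes–Poisson system in the half-space and in exterior domains, with the no-slip condition. We give a short proof that treats both domains at once. The Laplacian of the density solves a damped transport equation, and its boundary trace solves a damped ordinary differential equation. These two equations replace the tangential, normal and mixed derivative estimates, the boundary coordinates, and the Stokes theory. We also give short proofs of the decay theorems, in stronger form. In exterior domains we obtain the rate $t^{-1/4}$ and show that it is optimal.

## 1. Introduction

### 1.1 The results

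Let $\Omega$ be either $\mathbb R^3_+$ or a connected exterior domain $\mathbb R^3\setminus\overline{\mathcal O}$, where $\mathcal O$ is a bounded open set with $C^\infty$ boundary. Let $\Gamma=\partial\Omega$, with outward normal $n$. Fix $\gamma\ge1$, $\mu>0$ and $\lambda+\frac23\mu\ge0$, and put $Au=-\mu\Delta u-(\mu+\lambda)\nabla\operatorname{div}u$. We consider

$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad
\rho(u_t+u\cdot\nabla u)+Au+\nabla\rho^\gamma=\rho\nabla\phi,\\
\Delta\phi=\rho-1,\qquad u|_\Gamma=0,\qquad \partial_n\phi|_\Gamma=0 .
\end{gathered}\tag{1.1}
$$

The potential belongs to $\dot H^1=\{\zeta\in L^6(\Omega):\nabla\zeta\in L^2(\Omega)\}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_k$ for the norm of $H^k(\Omega)$.

With $q=\rho-1$, the evolution equations become

$$q_t+u\cdot\nabla q+(1+q)\operatorname{div}u=0,\tag{1.2}$$

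$$u_t+Au+\gamma\nabla q-\nabla\phi=F(q,u):=-u\cdot\nabla u+\alpha(q)Au+\beta(q)\nabla q,\tag{1.3}$$

where $\alpha(q)=q/(1+q)$ and $\beta(q)=\gamma-\gamma(1+q)^{\gamma-2}$.

Data $q_0\in H^3$, $u_0\in H^3\cap H^1_0$, $\phi_0\in\dot H^1$ are *admissible* if $\inf q_0>-1$, $\Delta\phi_0=q_0$, $\partial_n\phi_0|_\Gamma=0$, and

$$\dot u_0:=-Au_0-\gamma\nabla q_0+\nabla\phi_0+F(q_0,u_0)\quad\text{vanishes on }\Gamma .$$

A *strong solution* on $[0,T]$ is a solution with $\inf\rho>0$ and

$$
\begin{gathered}
q,\nabla\phi\in CH^3,\qquad q_t\in CH^2,\qquad u\in C(H^3\cap H^1_0)\cap L^2H^4,\\
u_t\in CH^1_0\cap L^2H^2,\qquad u_{tt}\in L^2L^2 .
\end{gathered}
$$

Here $CH^k=C([0,T];H^k)$, and similarly for the other spaces. Set

$$N=\|q\|_3+\|u\|_3+\|\nabla\phi\|,\qquad D=\|q\|_3+\|\nabla u\|_3+\|\nabla u_t\|_1 .$$

**Theorem 1.** *There are $\varepsilon_*,C>0$, depending only on $\Omega,\mu,\lambda,\gamma$, with the following property. For admissible data with $N(0)\le\varepsilon_*$, problem (1.1) has a unique global strong solution. It satisfies $\frac12\le\rho\le\frac32$ and*

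$$\sup_{t\ge0}N(t)^2+\int_0^\infty D^2\,dt\le CN(0)^2,\tag{1.4}$$

$$\|\nabla\phi\|_3+\|q_t\|_2+\|u_t\|_1\le CN,\qquad \|q_t\|_2\le CD.\tag{1.5}$$

**Theorem 2.** *The solution of Theorem 1 has the following properties.*

*(a) Let $\Omega=\mathbb R^3_+$, $y=(x_1,x_2)$ and $0<s\le1$. If $(-\Delta_y)^{-s/2}(q_0,u_0,\nabla\phi_0)\in L^2$, then*

$$N(t)^2+\int_t^\infty D^2\,d\tau\le C(1+t)^{-s}.\tag{1.6}$$

*(b) If $\Omega$ is exterior and $q_0,u_0\in L^1$, then (1.6) holds with $s=\frac12$. If also $\int_\Omega q_0\ne0$, then $N(t)^2\ge c(1+t)^{-1/2}$, with $c>0$ depending on the data.*

*Here $C$ also depends on $s$ and on the additional norms of the data, which need not be small.*

### 1.2 Previous work

Theorem 1 is the main result of Liu, Wu and Zhong [11, Theorems 1.1 and 1.3]. To my knowledge theirs is the only earlier proof. They also prove Theorem 2(a) for $\frac12\le s<1$, and the upper bound in (b) with any $s<\frac14$ in place of $\frac12$. They leave the optimal rates open.

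Earlier results cover bounded domains [12], exterior domains with damping or spherical symmetry [10], and the exterior of a ball with a slip condition [5]. In $\mathbb R^3$, the optimal rate $t^{-1/4}$ for the momentum is due to Li, Matsumura and Zhang [8].

The proof in [11] follows the method of Matsumura and Nishida [13]. It estimates tangential derivatives first. It then recovers normal derivatives of the density one at a time, alternating with Stokes estimates. This is done in the half-space, and again in boundary normal coordinates for exterior domains, where the geometry and the electric field produce commutators.

### 1.3 What is new

The $H^3$ norm of $q$ is controlled, up to lower-order terms, by $\Delta q$ and $q|_\Gamma$. We show that

$$
\begin{aligned}
(2\mu+\lambda)(\partial_t+u\cdot\nabla)\Delta q+\gamma\Delta q&=\text{controlled terms}&&\text{in }\Omega,\\
(3\mu+\lambda)\,\partial_tq+\gamma q&=\text{controlled terms}&&\text{on }\Gamma .
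\end{aligned}
$$

Because $u=0$ on $\Gamma$, the first equation needs no boundary condition and the second has no transport term. The second equation is the main point. It follows from computing the Laplacian of one scalar function (Lemma 4).

These two equations replace Lemmas 2.4, 2.6, 3.5, 3.6 and 4.2–4.4 of [11], as well as the half-space Stokes estimate. The $L^2$ energy estimate for time derivatives [11, Lemma 3.2] also becomes unnecessary. Each of our estimates feeds into the next, so no weighted energy functional has to be constructed. We use only the textbook linear theory recalled in Section 2, and we prove local existence in full. The stronger statements in Theorem 2 are also new.

Several ideas are borrowed.

- The interior equation expresses the effective viscous flux identity; see Hoff [7]. Beirão da Veiga [3] used a transport equation for the Laplacian of the density in the stationary problem.
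- The scalar function in Lemma 4 is adapted from Crouzeix's study [4] of the operator $\operatorname{div}\Delta^{-1}\nabla$. In a related spirit, Wang and Zhong [15] multiply the effective flux by the normal coordinate to construct weak solutions in a half-plane, under a restriction on the viscosities.
- From [11] we take the Helmholtz correction in Step 1 of Section 4, the multiplier $\nabla q$ in Step 5, and the conservative form (6.1). All three are derived below.
- The decay proof uses Schonbek's Fourier splitting [14].

## 2. Preliminaries

We write $a\lesssim b$ for $a\le Cb$, with $C$ depending only on $\Omega,\mu,\lambda,\gamma$. Let $|g|_\Gamma$ be the Hilbert norm of the trace of $g$ in $H^{5/2}(\Gamma)$. Put

$$a(v,w)=\mu(\nabla v,\nabla w)+(\mu+\lambda)(\operatorname{div}v,\operatorname{div}w),$$

and note that $\mu+\lambda>0$.

### 2.1 Standard linear facts

**Sobolev spaces** [6, 9]. The space $H^3$ is an algebra, and multiplication maps $H^2\times H^k$ to $H^k$ for $k=0,1,2$. We have $\|v\|_2\lesssim\|v\|^{1/3}\|v\|_3^{2/3}$. The trace map $H^3\to H^{5/2}(\Gamma)$ is bounded and onto.

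The space $\dot H^1$ is a Hilbert space in which $C_c^\infty(\overline\Omega)$ is dense, and $\|\zeta\|_{L^6}\lesssim\|\nabla\zeta\|$. For $v\in H_0^1$, the $L^2$ norm of $v$ on a collar of $\Gamma$ of fixed width is $\lesssim\|\nabla v\|$.

**Elliptic regularity** [1]. Let $\mathcal A=A$ or $-\Delta$, and $k=0,1,2$. If $v\in H^1_0$ and $\mathcal Av\in H^k$, then $v\in H^{k+2}$ and

$$\|\nabla v\|_{k+1}\lesssim\|\mathcal Av\|_k+\|\nabla v\|.\tag{2.1}$$

This is the sum of the usual local estimates over balls of a fixed radius. On interior balls one subtracts the mean of $v$, and near $\Gamma$ one uses the collar inequality. Subtracting an extension of the trace gives

$$\|g\|_3\lesssim\|\Delta g\|_1+|g|_\Gamma+\|g\|_1\qquad(g\in H^3).\tag{2.2}$$

We also use the corresponding local $H^4$ estimate for the Neumann Laplacian.

**Transport** [2, Chapter 3]. Let $v\in C(H^3\cap H^1_0)$, $b\in L^1H^3$, $k\in\{1,3\}$ and $g\in L^1H^k$. For each initial value in $H^k$, the equation $\theta_t+v\cdot\nabla\theta+b\theta=g$ has a unique solution in $CH^k$, and

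$$\tfrac12\tfrac d{dt}\|\theta\|_k^2\le(g-b\theta,\theta)_{H^k}+C\|v\|_3\|\theta\|_k^2.\tag{2.3}$$

The whole-space theory applies after extension, because $v$ is Lipschitz and its flow preserves $\Omega$. No boundary term occurs, since $v|_\Gamma=0$.

**Parabolic regularity** [9]. By (2.1), $A$ is self-adjoint and nonnegative with domain $H^2\cap H_0^1$. Let $T\le1$, $w(0)\in H^1_0$ and $g\in L^2L^2$. Then $w_t+Aw=g$ has a unique solution in $L^2(H^2\cap H_0^1)\cap H^1L^2$, and

$$\|w\|_{L^2H^2}+\|w_t\|_{L^2L^2}\lesssim\|w(0)\|_1+\|g\|_{L^2L^2}.\tag{2.4}$$

Every $w$ in this class satisfies $\frac d{dt}a(w,w)=2(w_t,Aw)$.

### 2.2 The electric field

In the exterior case, fix a ball $B\supset\overline{\mathcal O}$ and let $K=\Omega\cap2B$, which is connected. Fix a smooth function $\chi$ that vanishes near $\overline{\mathcal O}$ and equals $1$ outside $B$. Every $\zeta\in\dot H^1$ has an extension $\tilde\zeta\in\dot H^1(\mathbb R^3)$ with

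$$\|\nabla\tilde\zeta\|_{L^2(\mathcal O)}\lesssim\|\nabla\zeta\|_{L^2(K)}.\tag{2.5}$$

To obtain it, subtract the mean over $K$, extend into $\mathcal O$, and add the mean back.

**Lemma 3.** *If $\phi\in\dot H^1$, $\Delta\phi=q\in H^2$ and $\partial_n\phi|_\Gamma=0$, then $\|\nabla^2\phi\|_2\lesssim\|q\|_2$. In the exterior case also $\|\nabla\phi\|_{L^2(K)}\lesssim\|q\|$.*

*Proof.* In the half-space, even reflection and Plancherel's theorem bound all the required derivatives that contain $\partial_3$ at most twice. The others follow from $\partial_3^2\phi=q-\Delta_y\phi$.

In the exterior case, define $\psi\in\dot H^1(\mathbb R^3)$ by

$$\int_{\mathbb R^3}\nabla\psi\cdot\nabla\zeta=\int_\Omega\nabla\phi\cdot\nabla\zeta\qquad\text{for all }\zeta\in\dot H^1(\mathbb R^3).$$

The Neumann condition gives $\Delta\psi=1_\Omega q$, so $\|\nabla\psi\|_{L^6(\mathbb R^3)}\lesssim\|q\|$. Take for $\zeta$ the extension (2.5) of $(\phi-\psi)|_\Omega$. Then

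$$\|\nabla(\phi-\psi)\|^2=\int_{\mathcal O}\nabla\psi\cdot\nabla\zeta\lesssim\|q\|\,\|\nabla(\phi-\psi)\|.$$

Hence $\|\nabla\phi\|_{L^2(K)}\lesssim\|q\|$.

Let $c$ be the mean of $\phi$ over $K$. Local regularity gives $\|\phi-c\|_{H^4(\Omega\cap B)}\lesssim\|q\|_2$. Therefore $\|\Delta(\chi(\phi-c))\|_{H^2(\mathbb R^3)}\lesssim\|q\|_2$. Since $\nabla(\chi(\phi-c))\in L^2$, Plancherel's theorem gives the estimate outside $B$. ∎

Let $Q$ be the orthogonal projection of $L^2$ onto $\nabla\dot H^1$, and put $m=(1+q)u$. For $\zeta\in C_c^\infty(\overline\Omega)$, the Neumann problem reads $(\nabla\phi,\nabla\zeta)=-(q,\zeta)$, while (1.2) gives $(q_t,\zeta)=(m,\nabla\zeta)$. Thus, given (1.2) and admissible data, the Neumann problem is equivalent to

$$\nabla\phi(t)=\nabla\phi_0-\int_0^tQm\,d\tau.\tag{2.6}$$

### 2.3 The nonlinear terms

Suppose $N\le\delta$, where $\delta\le1$ is so small that $|q|\le\frac12$. Then $\|\alpha(q)\|_2+\|\beta(q)\|_2\lesssim\|q\|_2$. Equation (1.2) and the product rules give

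$$
\begin{gathered}
\|q_t\|_2\lesssim\|\nabla u\|_2+N\|q\|_3,\qquad \|F\|_1\lesssim N^2,\\
\|F\|_2+\|F_t\|+\|q\operatorname{div}u\|_3\lesssim ND .
\end{gathered}\tag{2.7}
$$

For the time derivative, write

$$F_t=-u_t\cdot\nabla u-u\cdot\nabla u_t+\alpha Au_t+\beta\nabla q_t+q_t(\alpha'Au+\beta'\nabla q).$$

The first product is at most $\|u_t\|_{L^6}\|\nabla u\|_{L^3}\lesssim DN$ in $L^2$. In each of the others, the first factor is $O(N)$ in $L^\infty$ and the second is $O(D)$ in $L^2$.

The bounds (2.7) do not use (1.3). Together with (1.3) and Lemma 3, they give (1.5).

## 3. The effective flux on the boundary

**Lemma 4.** *Let $q\in H^3$, $u\in H^4\cap H_0^1$ and $f=Au+\gamma\nabla q$. Then*

$$(2\mu+\lambda)\Delta\operatorname{div}u=\gamma\Delta q-\operatorname{div}f,\tag{3.1}$$

$$\big|(3\mu+\lambda)\operatorname{div}u-\gamma q\big|_\Gamma\lesssim\Lambda:=\|f\|_2+\|\Delta q\|_1+\|q\|_2+\|\nabla u\|_2.\tag{3.2}$$

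*Proof.* Taking the divergence of $f$ gives (3.1). Put $\pi=\gamma q-(\mu+\lambda)\operatorname{div}u$. Then $\mu\Delta u=\nabla\pi-f$, and (3.1) gives $\|\pi\|_2+\|\Delta\pi\|_1\lesssim\Lambda$.

Let $\pi_0\in H_0^1$ solve $(1-\Delta)\pi_0=(1-\Delta)\pi$, and set $h=\pi-\pi_0$. By the Lax–Milgram lemma and (2.1),

$$\|\pi_0\|_3+\|h\|_2\lesssim\Lambda,\qquad\Delta h=h,\qquad h|_\Gamma=\pi|_\Gamma .$$

Fix a smooth function $d$ that equals $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$, is supported in a collar of $\Gamma$, and has bounded derivatives of all orders. Define

$$z=2\mu\,\nabla d\cdot u-d\,h\in H^3\cap H^1_0 .$$

In $\Delta z$, the two terms of highest order combine into $2\nabla d\cdot(\mu\Delta u-\nabla h)$, and $\mu\Delta u-\nabla h=\nabla\pi_0-f$. Thus

$$\Delta z=2\nabla d\cdot(\nabla\pi_0-f)+4\mu\nabla^2d:\nabla u+2\mu\nabla\Delta d\cdot u-(d+\Delta d)h .$$

Using the collar inequality for the undifferentiated $u$, we get $\|\Delta z\|_2+\|\nabla z\|\lesssim\Lambda$. By (2.1), $\|\nabla z\|_3\lesssim\Lambda$.

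On $\Gamma$ we have $d=0$, $\nabla d=-n$ and $u=0$. The last equality implies $\operatorname{div}u=n\cdot\partial_nu$ there. Hence, on $\Gamma$,

$$\nabla d\cdot\nabla z=2\mu\,n\cdot\partial_nu-h=2\mu\operatorname{div}u-\pi=(3\mu+\lambda)\operatorname{div}u-\gamma q .$$

The trace theorem now gives (3.2). ∎

## 4. The a priori estimate

**Proposition 5.** *There are $\delta>0$ and $C_0\ge1$, independent of $T$, such that every strong solution on $[0,T]$ with $\sup N\le\delta$ satisfies*

$$X:=\sup N^2+\int D^2\le C_0N(0)^2 .$$

In this section, unlabelled suprema and integrals are over $[0,T]$.

*Proof.* Collect the lower-order and nonlinear terms in

$$M=\|q\|_2+\|\nabla u\|_2+ND,\qquad R=N(0)^2+\sup\big(\|q\|_2^2+\|u\|_2^2+\|\nabla\phi\|^2+N^4\big)+\int M^2 .$$

Steps 1–4 show that $X\lesssim R$, and Step 5 estimates $R$.

By (1.3), the field $f$ of Lemma 4 has two expressions:

$$f=Au+\gamma\nabla q=\nabla\phi-u_t+F .$$

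The first gives $\|f\|_1\lesssim M$. The second, with Lemma 3, (2.7) and $Q\nabla\phi=\nabla\phi$, then gives

$$\|\nabla u_t\|+\|(I-Q)u_t\|\lesssim M,\qquad\|f\|_2\lesssim\|\nabla^2u_t\|+M.\tag{4.1}$$

**Step 1: the time derivative.** Differentiate (1.3) in time. By (2.6) and (2.7),

$$u_{tt}+Au_t+Qu=g:=F_t-\gamma\nabla q_t-Q(qu),\qquad\|g\|\lesssim M .$$

Take the inner product with $Au_t$. Since $(u_t,Au)=\frac12\frac d{dt}a(u,u)$, we have

$$(Qu,Au_t)=\frac d{dt}\Big[(Qu,Au)-\frac12a(u,u)\Big]+((I-Q)u_t,Au).$$

The last term is $O(M^2)$ by (4.1). Hence

$$\frac d{dt}\Big[\frac12a(u_t,u_t)+(Qu,Au)-\frac12a(u,u)\Big]+\frac12\|Au_t\|^2\lesssim M^2 .$$

The last two terms in the bracket are $O(\|u\|_2^2)$, and $\|u_t(0)\|_1\lesssim N(0)$. Integrating, and using (2.1) and (4.1), we obtain

$$\sup\|\nabla u_t\|^2+\int\big(\|\nabla u_t\|_1^2+\|f\|_2^2\big)\lesssim R.\tag{4.2}$$

**Step 2: the Laplacian of the density.** Apply $\Delta$ to (1.2) and use (3.1). The function $\theta=\Delta q\in CH^1$ satisfies

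$$\theta_t+u\cdot\nabla\theta+\frac{\gamma\,\theta}{2\mu+\lambda}=\frac{\operatorname{div}f}{2\mu+\lambda}-\Delta u\cdot\nabla q-2\nabla u:\nabla^2q-\Delta(q\operatorname{div}u).$$

The $H^1$ norm of the right side is $\lesssim\|f\|_2+ND$. Also $\|u\|_3\|\theta\|_1\lesssim ND$. By (2.3) and Young's inequality,

$$\frac d{dt}\|\theta\|_1^2+\frac\gamma{2\mu+\lambda}\|\theta\|_1^2\lesssim\|f\|_2^2+M^2 .$$

With (4.2), this gives

$$\sup\|\Delta q\|_1^2+\int\|\Delta q\|_1^2\lesssim R.\tag{4.3}$$

**Step 3: the trace of the density.** On $\Gamma$, equation (1.2) reads $q_t=-(1+q)\operatorname{div}u$. The right side lies in $L^2(0,T;H^{5/2}(\Gamma))$, so $q|_\Gamma\in H^1(0,T;H^{5/2}(\Gamma))$. Rewrite the equation as

$$(3\mu+\lambda)q_t+\gamma q=-\big[(3\mu+\lambda)\operatorname{div}u-\gamma q\big]-(3\mu+\lambda)\,q\operatorname{div}u\qquad\text{on }\Gamma .$$

Take the inner product with $q$ in $H^{5/2}(\Gamma)$. Lemma 4 and (2.7) give

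$$(3\mu+\lambda)\frac d{dt}|q|_\Gamma^2+\gamma|q|_\Gamma^2\lesssim\|f\|_2^2+\|\Delta q\|_1^2+M^2 .$$

By (4.2) and (4.3),

$$\sup|q|_\Gamma^2+\int|q|_\Gamma^2\lesssim R.\tag{4.4}$$

**Step 4: the full norms.** By (2.2), (4.3) and (4.4),

$$\sup\|q\|_3^2+\int\|q\|_3^2\lesssim R .$$

Apply (2.1), with $k=2$ and $k=1$, to $Au=f-\gamma\nabla q=\nabla\phi-u_t+F-\gamma\nabla q$. This gives

$$\|\nabla u\|_3\lesssim\|f\|_2+\|q\|_3+M,\qquad\|u\|_3\lesssim\|\nabla u_t\|+\|q\|_2+\|u\|_2+N^2 .$$

Together with (4.2), these bounds prove $X\lesssim R$.

**Step 5: the lower-order terms.** We may assume $X>0$. Put $\omega=N(0)^2/X\le1$. We must bound $\omega$ from below.

Define $P$ by $P(1)=P'(1)=0$ and $P''(\rho)=\gamma\rho^{\gamma-2}$, so that $P(\rho)$ is comparable to $q^2$. Multiply the momentum equation in (1.1) by $u$. By (2.6), $(\rho u,\nabla\phi)=-\frac12\frac d{dt}\|\nabla\phi\|^2$. We obtain the energy identity

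$$\frac d{dt}\int_\Omega\Big(\frac12\rho|u|^2+P(\rho)+\frac12|\nabla\phi|^2\Big)dx+a(u,u)=0 .$$

Thus $\sup\|(q,u,\nabla\phi)\|^2+\int\|\nabla u\|^2\lesssim\omega X$. Interpolation between $L^2$ and $H^3$, with Hölder's inequality in time, yields

$$\sup\big(\|q\|_2^2+\|u\|_2^2+\|\nabla\phi\|^2\big)+\int\|\nabla u\|_2^2\lesssim\omega^{1/3}X.\tag{4.5}$$

Next multiply (1.3) by $\nabla q$. The boundary conditions give

$$\frac d{dt}(u,\nabla q)+\gamma\|\nabla q\|^2+\|q\|^2=(F-Au,\nabla q)-(\operatorname{div}u,q_t).$$

By (2.7), the right side is at most $\gamma\|\nabla q\|^2+C(\|\nabla u\|_2^2+N^2D^2)$. So (4.5) gives $\int\|q\|^2\lesssim(\omega^{1/3}+\delta^2)X$. Interpolating once more,

$$\int\|q\|_2^2\lesssim(\omega^{1/3}+\delta^2)^{1/3}X .$$

Finally, $\sup N^4+\int N^2D^2\le\delta^2X$. We have now bounded every term of $R$, and therefore

$$X\lesssim R\lesssim(\omega^{1/3}+\delta^2)^{1/3}X .$$

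It follows that $\omega^{1/3}+\delta^2\ge c$, with $c>0$ independent of $\delta$ and $T$. If $\delta^2\le c/2$, then $\omega\ge(c/2)^3$. ∎

## 5. Existence and uniqueness

**Proposition 6.** *There are $\varepsilon_1,T_1>0$ such that admissible data with $N(0)\le\varepsilon_1$ have a strong solution on $[0,T_1]$. Any two strong solutions with these data agree near $t=0$.*

*Proof.* For $T\le1$, let $\mathcal H=L^2(H^4\cap H^1_0)\cap H^1H^2\cap H^2L^2$, with the Hilbert norm

$$\|v\|_{\mathcal H}^2=\|v(0)\|_3^2+\|v_t(0)\|_1^2+\int_0^T\big(\|v\|_4^2+\|v_t\|_2^2+\|v_{tt}\|^2\big)dt .$$

Extension to $\mathbb R^3$ and Plancherel's theorem show that $v\in CH^3$ and $v_t\in CH^1_0$. They also give $\sup(\|v\|_3+\|v_t\|_1)\lesssim\|v\|_{\mathcal H}$, uniformly in $T$.

*The linear problem.* Let $G\in L^2H^2\cap H^1L^2$ with $G(0)=Au_0+\dot u_0$. We have $\dot u_0\in H_0^1$ and $\|\dot u_0\|_1\lesssim\varepsilon_1$. Use (2.4) to solve $w_t+Aw=G_t$, $w(0)=\dot u_0$. Then $u=u_0+\int_0^tw$ solves $u_t+Au=G$, and (2.1) gives

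$$\|u\|_{\mathcal H}\lesssim\varepsilon_1+\|G\|_{L^2H^2}+\|G_t\|_{L^2L^2}.\tag{5.1}$$

One possible $G$ is the restriction to $\Omega$ of the heat flow of an $H^1(\mathbb R^3)$ extension of $Au_0+\dot u_0$. It produces an element of $\mathcal H$ with initial value $u_0$ and norm at most $C_1\varepsilon_1$. Here and below $C_1\ge1$ is a sufficiently large fixed constant.

*The iteration map.* For small $r$, take $\varepsilon_1=r/(2C_1)$ and

$$\mathcal B=\{v\in\mathcal H:\ v(0)=u_0,\ \|v\|_{\mathcal H}\le r\}.$$

This set is nonempty. By weak compactness, it is complete for the $L^2H^2$ distance.

Given $v\in\mathcal B$, solve (1.2) for $q$ with $v$ in place of $u$, and define $\phi$ by (2.6) with $m=(1+q)v$. By (2.3), Gronwall's inequality, Lemma 3 and (2.7),

$$\sup\big(\|q\|_3+\|q_t\|_2+\|\nabla\phi\|_3+\|\nabla\phi_t\|\big)\lesssim r .$$

Let $\Phi v$ be the solution of the linear problem with $G=\nabla\phi-\gamma\nabla q+F(q,v)$. By (2.7) and (5.1),

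$$\|\Phi v\|_{\mathcal H}\le C_1(\varepsilon_1+T^{1/2}r+r^2).$$

*Contraction.* Let $v^*\in\mathcal B$ give $q^*,\phi^*$, and denote differences by bars. Then

$$\bar q_t+v\cdot\nabla\bar q+\bar q\operatorname{div}v=-\operatorname{div}\big((1+q^*)\bar v\big),\qquad\bar q(0)=0 .$$

By (2.3) and (2.6), $\sup(\|\bar q\|_1+\|\nabla\bar\phi\|)\lesssim T^{1/2}\|\bar v\|_{L^2H^2}$. Hölder's and Sobolev's inequalities give

$$\|F(q,v)-F(q^*,v^*)\|\lesssim r(\|\bar q\|_1+\|\bar v\|_2).$$

Hence (2.4) yields

$$\|\Phi v-\Phi v^*\|_{L^2H^2}\le C_1(T+r)\|\bar v\|_{L^2H^2}.$$

Fix $r$ and $T_1$ with $C_1(T_1^{1/2}+r)\le\frac12$. For every $T\le T_1$, the map $\Phi$ is a contraction of $\mathcal B$. Its fixed point is a strong solution. The continuity of $q_t$ and $\nabla\phi$ follows from (1.2), (2.6) and Lemma 3.

Conversely, take any strong solution with these data. As $T\to0$, the $\mathcal H$ norm of its velocity tends to $(\|u_0\|_3^2+\|\dot u_0\|_1^2)^{1/2}\le C_1\varepsilon_1=r/2$. So for small $T$ this velocity lies in $\mathcal B$ and is the fixed point. ∎

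**Proof of Theorem 1.** Choose $\varepsilon_*$ with $C_0^{1/2}\varepsilon_*\le\min(\delta/2,\varepsilon_1)$. By Proposition 5 and the continuity of $N$, every strong solution with the given data satisfies $N\le\min(\delta/2,\varepsilon_1)$ as long as it exists. Its value at any time is admissible, because $u_t\in CH^1_0$.

Proposition 6 therefore extends the solution by the fixed time $T_1$, and this can be repeated indefinitely. The pieces join to a strong solution, since (1.2) and (1.3) determine $q_t$ and $u_t$ at each junction. The same proposition shows that two solutions cannot separate at any time.

Proposition 5 gives (1.4). The bounds on $\rho$ and (1.5) were obtained in Section 2.3. ∎

Applying Proposition 5 from any initial time $\tau$, we also obtain

$$N(t)^2+\int_\tau^\infty D^2\le C_0N(\tau)^2\qquad(0\le\tau\le t).\tag{5.2}$$

## 6. Decay

Constants may now depend on the additional norms in Theorem 2. Since $q=\Delta\phi$, the momentum $m=\rho u$ satisfies

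$$q_t+\operatorname{div}m=0,\qquad m_t+Am+\gamma\nabla q-\nabla\phi=\operatorname{div}S,\qquad m|_\Gamma=0,\tag{6.1}$$

where

$$S=\nabla\phi\otimes\nabla\phi-m\otimes u-\mu\nabla(qu)-\Big(\tfrac12|\nabla\phi|^2+\rho^\gamma-1-\gamma q+(\mu+\lambda)\operatorname{div}(qu)\Big)I .$$

The tensor $S$ is a smooth function of $W=(q,u,\nabla q,\nabla u,\nabla\phi)$ that vanishes to second order at $W=0$. By Lemma 3, $\|W\|_2\lesssim N$ and $\|\nabla W\|\lesssim D$. Consequently

$$|S|\lesssim|W|^2,\qquad\|\nabla S\|+\|\nabla m\|_1\lesssim D,\qquad N\lesssim D+\|m\|+\|\nabla\phi\|.\tag{6.2}$$

**Lemma 7 (Fourier splitting).** *Let $0<s\le1$ and $C_2\ge1$. Suppose that for almost every $t\ge1$ and all $0<r\le1$,*

$$N(t)^2\le C_2r^{-2}D(t)^2+\ell(r,t).\tag{6.3}$$

*Suppose also that $\ell(\kappa t^{-1/2},t)\le C_\kappa t^{-s}$ whenever $1\le\kappa\le t^{1/2}$. Then (1.6) holds.*

*Proof.* Let $Y(t)=\int_t^\infty D^2$ and take $r^2=2C_0C_2/t$. By (5.2), for almost every $t\ge2C_0C_2$,

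$$Y\le C_0N^2\le-\tfrac t2Y'+Ct^{-s}.$$

Thus $(t^2Y)'\lesssim t^{1-s}$, and so $Y\lesssim t^{-s}$. Using (5.2) again,

$$N(2t)^2\le\frac1t\int_t^{2t}C_0N^2\,d\tau\le Y(t)+Ct^{-s}\lesssim t^{-s}.$$

Bounded times are covered by (1.4). ∎

**Proof of Theorem 2(a).** Let $\Pi$ be the Fourier projection in $y$ onto the frequencies $|\xi'|\le r$. It preserves $H^1_0$ and commutes with derivatives. It also commutes with $Q$, because $Q$ commutes with translations in $y$. Hence (6.1) and (2.6) give

$$\frac12\frac d{dt}\big(\gamma\|\Pi q\|^2+\|\Pi m\|^2+\|\Pi\nabla\phi\|^2\big)=-a(\Pi m,\Pi m)-(\Pi S,\nabla\Pi m)\lesssim\|\Pi S\|^2 .$$

On each horizontal plane, $\|\Pi g\|_{L^2(\mathbb R^2)}\lesssim r\|g\|_{L^1(\mathbb R^2)}$. Also $\|W(\cdot,x_3)\|_{L^2(\mathbb R^2)}^2\le2\|W\|\|\partial_3W\|$. Therefore

$$\|\Pi S\|^2\lesssim r^2\int_0^\infty\|W(\cdot,x_3)\|^4_{L^2(\mathbb R^2)}\,dx_3\lesssim r^2N^3D .$$

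In the same way $\|\Pi(q_0u_0)\|\lesssim r$. The hypothesis then gives $\|\Pi(q,m,\nabla\phi)(0)\|\lesssim r^s$.

For the high frequencies, $\|(I-\Pi)(m,\nabla\phi)\|\lesssim r^{-1}D$. By (6.2), inequality (6.3) holds with

$$\ell(r,t)=C\Big(r^{2s}+r^2\int_0^tN^3D\,d\tau\Big).$$

By (1.4), the integral is $O(t^{1/2})$. Lemma 7 gives (1.6) with exponent $\min(s,\frac12)$. If $s>\frac12$, this shows that $N^3\in L^2(0,\infty)$, so the integral is bounded. A second application of Lemma 7 gives the exponent $s$. ∎

**Proof of Theorem 2(b).** Let $\hat g(\xi)=\int_\Omega e^{-ix\cdot\xi}g\,dx$ denote the Fourier transform of the extension of $g$ by zero. For $g\in H^1$,

$$\widehat{\partial_jg}=i\xi_j\hat g+\int_\Gamma e^{-ix\cdot\xi}g\,n_j.\tag{6.4}$$

Since $\Gamma$ is compact, the boundary integral is bounded in modulus by $C\|g\|_{H^1(K)}\lesssim\|\nabla g\|$.

By (6.4) and the Neumann condition, $i\xi\cdot\widehat{\nabla\phi}=\hat q$. Write $1_\Omega\nabla\phi=\nabla\tilde\phi-1_{\mathcal O}\nabla\tilde\phi$, with the extension (2.5). The transform of the first term is parallel to $\xi$. The second term is $O(D)$ in $L^1\cap L^2$, by Lemma 3. Thus

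$$\widehat{\nabla\phi}=-i\xi|\xi|^{-2}\hat q+\sigma,\qquad\sigma\cdot\xi=0,\qquad\|\sigma\|_{L^\infty}+\|\sigma\|_{L^2}\lesssim D.\tag{6.5}$$

Now transform (6.1). Formula (6.4) has no boundary term for $g=m$. For $g=\nabla m$, $q$ or $S$, its boundary term is $O(D)$. Moreover $|\hat S|\le\|S\|_{L^1}\lesssim1$. For almost every $\xi$ we get

$$
\begin{gathered}
\hat q_t+i\xi\cdot\hat m=0,\\
\hat m_t+\mu|\xi|^2\hat m+(\mu+\lambda)\xi(\xi\cdot\hat m)+i(\gamma+|\xi|^{-2})\xi\hat q=O(|\xi|+D).
\end{gathered}
$$

In the variable $V=\big((\gamma+|\xi|^{-2})^{1/2}\hat q,\ \hat m\big)$, the coupling matrix is skew-Hermitian. The viscous matrix is Hermitian and lies between $0$ and $(2\mu+\lambda)|\xi|^2$. Since $\int_0^tD\lesssim t^{1/2}$, Duhamel's formula gives

$$e^{-(2\mu+\lambda)|\xi|^2t}|V(0)|-C(|\xi|t+t^{1/2})\le|V(t)|\le|V(0)|+C(|\xi|t+t^{1/2}).\tag{6.6}$$

By (6.2), (6.5) and Plancherel's theorem, for $0<r\le1$,

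$$\int_{\mathbb R^3}|V|^2d\xi\lesssim N^2\lesssim D^2+\int_{\mathbb R^3}|V|^2d\xi,\qquad\int_{|\xi|>r}|V|^2d\xi\lesssim r^{-2}D^2.\tag{6.7}$$

*Upper bound.* The $L^1$ hypothesis gives $|V(0,\xi)|\lesssim|\xi|^{-1}$ for $|\xi|\le1$. Square the upper bound in (6.6) and integrate over $|\xi|\le r$. By (6.7), inequality (6.3) holds with

$$\ell(r,t)=C(r+r^5t^2+r^3t).$$

For $r=\kappa t^{-1/2}$, each term is $O(t^{-1/2})$. Lemma 7 gives (1.6) with $s=\frac12$.

*Lower bound.* If $\int_\Omega q_0\ne0$, the continuity of $\hat q_0$ gives $|\xi|\,|V(0,\xi)|\ge c_1>0$ near $\xi=0$. Let $t\ge1$ and $|\xi|\le\kappa t^{-1/2}$. For a sufficiently small fixed $\kappa>0$, (6.6) gives

$$|\xi|\,|V(t,\xi)|\ge c_1e^{-(2\mu+\lambda)\kappa^2}-C(\kappa^2+\kappa)\ge c_1/2 .$$

By (6.7),

$$N(t)^2\ge c\int_{|\xi|\le\kappa t^{-1/2}}|\xi|^{-2}\,d\xi=4\pi c\kappa\,t^{-1/2}.$$

For $t\le1$, (5.2) gives $N(t)^2\ge N(1)^2/C_0$. ∎

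Arbitrarily small admissible data with nonzero charge exist. Place the origin in $\mathcal O$ and take $u_0=0$, $\phi_0=\varepsilon\chi/|x|$ and $q_0=\Delta\phi_0$. These data vanish near $\Gamma$, the function $q_0$ has compact support, and $\int_\Omega q_0=-4\pi\varepsilon$. Hence the rate $N(t)\lesssim(1+t)^{-1/4}$ in Theorem 2(b) cannot be improved.
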